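\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\title{Isospectral hyperbolic surfaces of every infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the length spectrum of any hyperbolic surface, even a closed one, is realized on every infinite-type surface without punctures, and we determine which punctured surfaces realize the spectra of all cusped surfaces. We also construct one discrete length spectrum, and one discrete simple length spectrum, that occur on all infinite-type surfaces. In particular, the simple length spectrum determines neither the geometry nor the topology of a hyperbolic surface.
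\end{abstract}
\maketitle

\section{Introduction}
The length spectrum $\LL(X)$ of a hyperbolic surface $X$ is the multiset of the lengths of its primitive closed geodesics. Keeping only the simple ones gives the simple length spectrum $\LL^s(X)$. Two surfaces are isospectral if their length spectra agree, and a multiset is discrete if it has finitely many elements below any bound.

Among surfaces of finite type, the length spectrum is close to a complete invariant. It determines the topology (Huber \cite{huber}, M\"uller \cite{mueller}), it determines the metric up to finitely many choices (McKean \cite{mckean}, M\"uller \cite{mueller}), and it determines a generic closed surface (Wolpert \cite{wolpert}). Isospectral surfaces that are not isometric were found by Vign\'eras \cite{vigneras} and, later, by means of Sunada's method \cite{sunada,buser}. See \cite{bgg,parlier} for lower and upper bounds on their number.

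For surfaces of infinite type, Fanoni \cite{fanoni} used Sunada's method and transplantation to construct arbitrarily large isospectral families when there are no planar ends, and uncountable ones when the genus is infinite and the space of ends is self-similar. Her examples have non-discrete spectrum, although by Basmajian and Kim \cite{bk} every infinite-type surface has structures with discrete spectrum. Fanoni and Fisac \cite{ff} obtained arbitrarily large finite families with discrete spectrum, showed that Sunada's method cannot give infinite ones, and asked whether infinite ones exist. In both papers the members of a family are homeomorphic, which leaves open whether the spectrum detects the topology.

Whether the simple length spectrum determines a hyperbolic surface is a question going back to McShane and Parlier \cite{mp}. Baik, Choi and Kim \cite{bck} proved that it does so generically, in both finite and infinite type (see also \cite{bls}). As pointed out in \cite{fanoni}, no counterexample was known in either setting.

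This paper shows that in infinite type neither spectrum determines the topology. A \emph{puncture} is an isolated planar end. We call a surface \emph{rich} if it is still of infinite type after its punctures are filled in; for instance, every infinite-type surface without punctures is rich. A \emph{large family} on a surface is a set of $2^{\aleph_0}$ pairwise non-quasiconformal hyperbolic structures on it. Hyperbolic structures are complete and of the first kind.

\begin{thmintro}\label{thm:any}
Let $X$ be any hyperbolic surface, of finite or infinite type, and let $S$ be a rich surface. If $S$ has punctures, assume that $X$ has a cusp. Then:
\begin{enumerate}[(i)]
\item $S$ carries a large family of structures $Y$ with $\LL(Y)=\LL(X)$;
\item $S$ carries a large family of structures $Y$ with $\LL^s(Y)=\LL(X)$. If $\LL(X)$ is discrete, these have discrete length spectrum.
\end{enumerate}
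\end{thmintro}

For example, every closed surface is isospectral to a Loch Ness monster and to a sphere minus a Cantor set. Neither hypothesis can be dropped from (i), by Proposition \ref{prop:sharp}. Thus a surface realizes all length spectra if and only if it is of infinite type and has no punctures, and it realizes the length spectra of all cusped surfaces if and only if it is rich.

If we are free to choose the spectrum, we can reach every infinite-type surface. For rich surfaces we can also control both spectra at once.

\begin{thmintro}\label{thm:universal}\leavevmode
\begin{enumerate}[(i)]
\item Every infinite-type surface carries a large family of structures with discrete length spectrum whose simple length spectrum equals the length spectrum of the thrice-punctured sphere.
\item There is a discrete multiset which is the length spectrum of a large family on every infinite-type surface.
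\item There are discrete multisets $\LL_0$ and $\LL_0^s$ such that every rich surface carries a large family of structures $Y$ with $\LL(Y)=\LL_0$ and $\LL^s(Y)=\LL_0^s$.
\end{enumerate}
\end{thmintro}

Part (ii) answers the question of Fanoni and Fisac on every infinite-type surface. To our knowledge, the two theorems give the first non-isometric hyperbolic surfaces with the same discrete simple length spectrum. Our method says nothing about the simple length spectrum in finite type, and we do not know whether (iii) extends to surfaces that are not rich.

\subsection{Tools for the proofs}
We do not use Sunada's criterion. Our surfaces are infinite covers of a fixed surface $X$, assembled from finite-type covers by attaching long bands, as in the Klein combination theorem \cite{maskit}. In Theorem \ref{thm:any}(i), every closed geodesic of $X$ has exactly one closed lift, and this lift has degree one. The main step is Lemma \ref{lem:key}: a band can be chosen so that each of the infinitely many closed geodesics it creates is the only closed lift of its image. The remaining lengths can then be inserted one at a time.

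The group theory behind this has precedents. Wiegold \cite{wiegold}, for free groups, and Gelander \cite{gelander}, for convergence groups, built proper subgroups meeting every conjugacy class by choosing the representatives one after the other. Long connecting words are a standard source of malnormal subgroups (see Kapovich \cite{kapovich}). Finite covers with equal sets of lengths, multiplicities ignored, were constructed by Leininger, McReynolds, Neumann and Reid \cite{lmnr}. Here we have to control multiplicities, simplicity and the topology of the cover together.

\section{Preliminaries}

Surfaces are oriented and, unless we say otherwise, connected and without boundary. Closed geodesics are primitive and unoriented.

\subsection{Topology}\label{sec:topology}
A surface is rich exactly when it has infinite genus or infinitely many ends that are not punctures. So an infinite-type surface which is not rich has infinitely many punctures.

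Let $S$ be of infinite type. It is the union of connected finite-type subsurfaces $\Sigma_n$, $n\geq 1$, closed in $S$ and with compact boundary, such that $\Sigma_n$ lies in the interior of $\Sigma_{n+1}$ and each boundary curve of $\Sigma_n$ separates $\Sigma_n$ from a subsurface of infinite type. (Take a canonical exhaustion \cite{as} and add the complementary components of finite type.)

Set $\Sigma_0=\emptyset$. The \emph{pieces of level $n$} are the closures of the components of $\Sigma_n\ssm\Sigma_{n-1}$. For $n\geq2$, each is attached to $\Sigma_{n-1}$ along one curve. A piece has \emph{type} $(g,q,k)$ if it has genus $g$, $q$ punctures and $k$ boundary curves in $\partial\Sigma_n$. Note that $k\geq1$. After passing to a subsequence we may assume that:
\begin{enumerate}[(E1)]
\item no piece is an annulus;
\item each level has a \emph{main piece}, with $g+k\geq 3$ if $S$ is rich and $q\geq 2$ otherwise.
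\end{enumerate}
Indeed, all components of $S\ssm\Sigma_{n-1}$ have infinite type, and one of them has infinite genus or infinitely many non-puncture ends in the first case, and infinitely many punctures in the second.

The spaces $H_1(\Sigma_n;\R)$ inject into $H_1(S;\R)$, and their dimensions $b_n$ are strictly increasing.

\subsection{Hyperbolic geometry}
A \emph{hyperbolic surface} is a quotient $X=\Hyp/\Gamma$, where $\Gamma<\PSL_2(\R)$ is discrete, torsion-free and has limit set $\partial\Hyp$. We write $\phi_t$ for the geodesic flow on the unit tangent bundle $T^1X$. We use two standard facts: every $\Gamma$-orbit in $\partial\Hyp$ is dense, and periodic vectors are dense in $T^1X$. The \emph{trace} of a closed geodesic of length $\ell$ is $2\cosh(\ell/2)$.

Given a base point in a hyperbolic surface $Y$, let $\rho_Y(R)$ be the dimension of the subspace of $H_1(Y;\R)$ spanned by the based geodesic loops of length at most $R$. Quasiconformal homeomorphisms of $\Hyp$ are quasi-isometries (see e.g.\ \cite{emm}). Hence, if $Y$ and $Y'$ are quasiconformal, there is a constant $A$ with
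\begin{equation}\label{eq:qc}
\rho_Y(R)\leq\rho_{Y'}\bigl(A(R+1)\bigr)\qquad\text{for all }R\geq0.
\end{equation}

Our intermediate surfaces are not of the first kind. A \emph{flared surface} is a complete surface of curvature $-1$ with finitely many components, each of finite type, of infinite area and not simply connected. Its \emph{core} $C(Y)$ is the union of the convex cores of its components. For a \emph{parabolic cylinder} $\Hyp/\langle z\mapsto z+1\rangle$ we use a closed horoball neighborhood of the cusp as core. We call the components of $Y\ssm C(Y)$ \emph{funnels}. Each has a circle at infinity.

A \emph{half-plane} in $Y$ is the image of a closed half-plane of $\Hyp$ which, together with its closed arc at infinity, embeds in the union of a funnel and its circle at infinity. Two half-planes are called disjoint only if their arcs at infinity are disjoint too.

Let $p:Y\to X$ be a locally isometric cover. We also write $p$ for the map on unit tangent bundles. A \emph{closed lift} of a closed geodesic $c$ of $X$ is a closed geodesic of $Y$ mapping onto $c$, with any degree. If $Y$ is flared, the closed $r$-neighborhood $C_r$ of its core is the union of a compact set and finitely many cusps, so $p$ is proper on $C_r$.

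\begin{lemma}\label{lem:avoid}
Let $p:Y\to X$ be a cover of a hyperbolic surface by a flared surface. Let $\Omega\subset T^1Y$ be the set of vectors whose whole geodesic stays at bounded distance from $C(Y)$. Then infinitely many closed geodesics of $X$ have no tangent vector in $p(\Omega)$. In particular, they have no closed lift in $Y$.
\end{lemma}
\begin{proof}
A vector is in $\Omega$ exactly when its geodesic lifts to a line with both endpoints in the limit set of the corresponding component. So $\Omega$ is closed and lies over $C(Y)$, and $p(\Omega)$ is closed by properness. These limit sets are nowhere dense, so the preimage of $p(\Omega)$ in $T^1\Hyp$ is a countable union of closed nowhere dense sets. By Baire's theorem, the open set $T^1X\ssm p(\Omega)$ is not empty. It is invariant under the flow and under $v\mapsto -v$, and periodic vectors are dense in it. It therefore contains infinitely many periodic orbits.
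\end{proof}

\section{Surfaces built from bands}

\subsection{Bands}\label{sec:bands}
Let $D_1$ and $D_2$ be disjoint half-planes in a flared surface $Y$, with lifts $\tilde D_1,\tilde D_2\subset\Hyp$. Choose hyperbolic isometries $a_1,a_2$ of $\Hyp$ such that the attracting fixed point $a_i^+$ is interior to the arc at infinity of $\tilde D_i$, and the repelling fixed points $a_1^-,a_2^-$ are distinct. Let $m$ be the geodesic from $a_1^-$ to $a_2^-$, and let $\sigma$ be a line perpendicular to $m$ at a point $o$. It bounds two closed half-planes $V_1,V_2$, labelled so that $a_i^-$ is not in the closure of $V_i$.

As $N\to\infty$, the half-plane $a_i^NV_i$ shrinks to $a_i^+$, so it eventually lies in the interior of $\tilde D_i$. Remove from $Y$ the interiors of the images of $a_1^NV_1$ and $a_2^NV_2$, and glue the two boundary lines by $a_2^Na_1^{-N}$. The result $Y^N$ is again a flared surface, and it contains an isometric copy of $C(Y)$. We say that it is obtained by \emph{attaching a band}.

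The glued line is the \emph{seam}, and what remains of $D_1\cup D_2$ is the \emph{neck}. The maps $a_i^{-N}$ identify the seam with $\sigma$, and the neck with the region of $\Hyp$ between the lines $a_1^{-N}\partial\tilde D_1$ and $a_2^{-N}\partial\tilde D_2$. These two \emph{sides} shrink to $a_1^-$ and $a_2^-$ as $N\to\infty$.

\begin{lemma}\label{lem:band}
The closed geodesics of $Y^N$ are those of $Y$ and those that cross the seam. Each passage of a closed geodesic through the neck joins its two sides. As $N\to\infty$, the least length of a closed geodesic crossing the seam tends to infinity, and the removed half-planes leave every compact subset of $Y$.
\end{lemma}
\begin{proof}
A closed geodesic that misses the seam is a closed geodesic of $Y$. Conversely, those of $Y$ lie in $C(Y)$ and are not affected. The neck is a convex subset of $\Hyp$, so a closed geodesic cannot stay in it, nor can it enter and leave through the same side. The distance between the sides tends to infinity, and $a_i^NV_i$ shrinks to $a_i^+$.
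\end{proof}

If we compactify each funnel by its circle at infinity, the operation is the usual attachment of an oriented band to the boundary. The cusps are unchanged, and there are three cases:
\begin{enumerate}[(a)]
\item if $D_1$ and $D_2$ are in different components, the components are joined, their genera add up, and the two funnels merge;
\item if they are in the same funnel, this funnel splits into two;
\item if they are in different funnels of one component, the funnels merge and the genus grows by one.
\end{enumerate}

\subsection{Passing to infinite type}
Let $S$ be of infinite type. If $S$ is rich, a \emph{block} for $S$ is a flared surface which is either a cylinder with two funnels or a sphere with three funnels. If $S$ is not rich, a block is a flared sphere with two cusps and one funnel.

We build connected flared surfaces $Y_1,Y_2,\dots$ in turn, starting from $Y_0=\emptyset$. A \emph{rule} specifies at each step $n\geq1$, in terms of the previous steps, a block $B_n$ and a number $L_n\geq0$.

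\begin{prop}\label{prop:build}
For every rule there is a large family on $S$ with the following property. Each member $Y$ is an increasing union of cores $C(Y_n)$, where $C(Y_n)$ contains $C(B_n)$. The closed geodesics of $Y_n$ are those of $Y_{n-1}$, those of $B_n$, and further ones, all longer than $L_n$.
\end{prop}

We call the last ones the \emph{connecting geodesics of step $n$}. Since the cores embed, a closed geodesic of $B_n$ or $Y_n$ is simple there if and only if it is simple in $Y$.

\begin{proof}
Fix an exhaustion of $S$ as in Section \ref{sec:topology}.

\subsubsection*{The inductive step}
Suppose that we have $Y_{n-1}$ and an orientation-preserving homeomorphism $\Sigma_{n-1}\to C(Y_{n-1})$. For $n\geq 2$, the funnels of $Y_{n-1}$ correspond to the pieces of level $n$. Start from the disjoint union of $Y_{n-1}$, $B_n$ and the required number of parabolic cylinders. Attach $B_n$ by a band to the funnel corresponding to the main piece; for $n=1$, just start from $B_1$.

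Next, for each piece of type $(g,q,k)$, work in the corresponding part of the surface. Attach parabolic cylinders until that part has $q$ cusps, use operation (b) until it has $g+k$ funnels, and use operation (c) $g$ times. This is possible in the main piece by (E2). Call the result $Y_n$. The homeomorphism extends to a homeomorphism $\Sigma_n\to C(Y_n)$.

By Lemma \ref{lem:band}, taking $N$ large for each band makes all connecting geodesics longer than $L_n$. For $n\geq2$ we impose two further conditions.

First, fix a base point $y\in C(Y_1)$ and a radius $R_n$, to be chosen below. We take $N$ so large that the seams of step $n$ miss the closed ball of radius $R_n$ about $y$. A geodesic loop at $y$ in $Y_n$ of length at most $R_n$ is then a geodesic loop in $Y_{n-1}$, and so lies in $C(Y_{n-1})$.

Second, identify the universal covers of the cores with nested convex subsets of $\Hyp$, and fix a basis $J_2,J_3,\dots$ of open arcs of $\partial\Hyp$. If $J_n$ misses the limit set of $Y_{n-1}$, it lies over a funnel. By (E1) at least one band is attached to this funnel, and for the first of them we use a half-plane lying over $J_n$. Behind the corresponding lift of the seam lies a lift of a core, whose limit set is not empty and is contained in $J_n$. So in all cases the limit set of $Y_n$ meets $J_n$.

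\subsubsection*{The limit}
Let $Y=\bigcup_nC(Y_n)$. It is homeomorphic to $S$. Its universal cover is a convex subset of $\Hyp$, and the limit set of its deck group meets every $J_n$. So this convex set is all of $\Hyp$, and $Y$ is complete and of the first kind.

\subsubsection*{Quasiconformal classes}
Carry out the construction along a binary tree: there is one surface $Y_1$, and each surface of level $n-1$ has two successors of level $n$. List the vertices level by level and build them in this order. When building the $i$-th vertex, choose $M_i\geq M_{i-1}$ so that the fundamental groups of all surfaces built so far are generated by geodesic loops at $y$ of length at most $M_i$, and use the radius $i(M_i+1)$.

Let $Y$ and $Y'$ be the limits along two different branches. Their vertices of level $n$ differ for all large $n$. After exchanging $Y$ and $Y'$ if necessary, for infinitely many $n$ the vertex of $Y$ precedes that of $Y'$. If the latter is the $i$-th vertex, then
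$$\rho_Y(M_i)\geq b_n>b_{n-1}\geq\rho_{Y'}\bigl(i(M_i+1)\bigr),$$
because all later steps on the branch of $Y'$ use even larger radii. Since $i$ is arbitrarily large, \eqref{eq:qc} shows that $Y$ and $Y'$ are not quasiconformal.
\end{proof}

\section{Covers with few closed lifts}

Suppose now that the flared surface $Y$ covers a hyperbolic surface $X=\Hyp/\Gamma$, and write each component of $Y$ as a quotient of $\Hyp$ by a subgroup of $\Gamma$. If $a_1,a_2\in\Gamma$, the gluing is compatible with the projection, so $Y^N$ covers $X$ as well. On the neck, viewed as a subset of $\Hyp$, the projection is the quotient map $\Hyp\to X$.

\begin{lemma}\label{lem:key}
Given disjoint half-planes $D_1,D_2\subset Y$, one can choose $a_1,a_2\in\Gamma$ so that the following holds for all large $N$. Every closed geodesic of $Y^N$ that crosses the seam maps with degree one to a closed geodesic of $X$, and is the only closed lift of that geodesic in $Y^N$.
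\end{lemma}

\begin{proof}
Choose two distinct closed geodesics $\alpha_1,\alpha_2$ of $X$ as in Lemma \ref{lem:avoid}. As orbits in $\partial\Hyp$ are dense, we can represent $\alpha_i$ by an element $a_i\in\Gamma$ with $a_i^+$ interior to the arc of $\tilde D_i$. The axes of $a_1$ and $a_2$ are distinct, so by discreteness $a_1^-\neq a_2^-$.

Let $A_i^+\subset T^1X$ be the periodic orbit given by the axis of $a_i$ oriented towards $a_i^+$, and let $A_i^-$ be the reversed orbit. These four orbits are disjoint from each other and from $p(\Omega)$. Let $\tilde u$ be the unit vector tangent to $m$ at $o$ and pointing to $a_2^-$, and let $u$ be its image in $T^1X$. Then
\begin{equation}\label{eq:marker}
\phi_tu\to A_1^+\ \text{ as }t\to-\infty,\qquad \phi_tu\to A_2^-\ \text{ as }t\to+\infty.
\end{equation}
In particular, $u$ is not periodic. Since the sides of the neck shrink to the endpoints of $m$, Lemma \ref{lem:band} gives:
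\begin{enumerate}[(1)]
\item periodic vectors of $Y^N$ based on the seam converge uniformly to $\pm\tilde u$ as $N\to\infty$.
\end{enumerate}
We also need to locate the closed geodesics away from the seam:
\begin{enumerate}[(1)]\setcounter{enumi}{1}
\item there are $r>0$ and compact arcs $K_i\subset\partial\tilde D_i$ such that, for large $N$, every closed geodesic of $Y^N$ is made of arcs in $C_r$ and of segments in $D_i$ joining $K_i$ to the seam, $i=1,2$.
\end{enumerate}
This is clear for the closed geodesics of $Y$. For the others, take a maximal arc outside the neck and lift it to the universal cover of the component of $Y$ containing it. It joins two distinct lifts of the half-planes $D_1,D_2$, and we may assume that one of them is $\tilde D_i$. The arc then continues inside $\tilde D_i$ until it reaches $a_i^NV_i$, which is close to $a_i^+$. In the closed disc, the union of all other lifts of $D_1$ and $D_2$ has closure disjoint from that of $\tilde D_i$. So the arc meets $\partial\tilde D_i$ in a compact set $K_i$ independent of $N$. Choose $r$ so that $C_r$ contains the images of $K_1$ and $K_2$. By convexity, the whole arc lies in $C_r$. This proves (2).

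Suppose that the lemma fails for arbitrarily large $N$. Then, along a subsequence, there are distinct periodic vectors $v_N,w_N\in T^1Y^N$ with $p(v_N)=p(w_N)$, such that the geodesic of $v_N$ crosses the seam. Flowing both vectors, and reversing both if needed, we may assume by (1) that $v_N\to\tilde u$. Hence $p(w_N)\to u$. Let $s_N\in[0,\infty]$ be the least value of $|t|$ for which $\phi_tw_N$ is based on the seam. After passing to a subsequence, one of three cases occurs.

\begin{description}
\item[Case 1] $s_N$ is bounded. We may assume that $\phi_{t_N}w_N$ is based on the seam and that $t_N\to t$. By (1), $\phi_tu=\pm u$. The minus sign would give $\phi_{t/2}u=-\phi_{t/2}u$, which is absurd. Since $u$ is not periodic, $t=0$, and so $w_N\to\tilde u$ in the neck. But the projection $\Hyp\to X$ is injective near $o$, so $v_N=w_N$ for large $N$, a contradiction.
\end{description}

In the other two cases $s_N\to\infty$, so we can regard $w_N$, and longer and longer pieces of its orbit, as lying in $T^1Y$.

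\begin{description}
\item[Case 2] the distance from $w_N$ to $C(Y)$ tends to infinity. By (1) and (2), $w_N$ is tangent to a segment in some $\tilde D_i$ that joins $K_i$ to a point near $a_i^No$. Both endpoints are at bounded distance from the axis of $a_i$, and the distance from $w_N$ to each of them tends to infinity. So $p(w_N)$ approaches $A_i^+\cup A_i^-$. Then $u$ is periodic, a contradiction.

\item[Case 3] the distance from $w_N$ to $C(Y)$ is bounded. By properness we may assume that $w_N\to w\in T^1Y$, with $p(w)=u$. By (2), the geodesic of $w$ lies in $C_r\cup E_1\cup E_2$, where $E_i$ is the image of the union of the rays from $K_i$ to $a_i^+$. The distance to $C(Y)$ is convex along this geodesic, so as $t\to+\infty$ it either stays bounded or tends to infinity.

If it stays bounded, then by \eqref{eq:marker} and properness the vectors $\phi_tw$ have an accumulation point. This point lies in $\Omega$ and projects into $A_2^-$, contrary to the choice of $\alpha_2$. If the distance tends to infinity, the geodesic eventually stays in some $E_i$, so it converges to $a_i^+$. Then $\phi_tu\to A_i^+$, which contradicts \eqref{eq:marker}.\qedhere
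\end{description}
\end{proof}

\begin{cor}\label{cor:cover}
In Proposition \ref{prop:build}, suppose that all blocks cover a hyperbolic surface $X$, and that $X$ has a cusp if $S$ has punctures. Then we can require that each $Y_n$, and hence $Y$, covers $X$, and that each connecting geodesic of step $n$ maps with degree one to a closed geodesic of $X$ with no other closed lift in $Y_n$. In particular, the connecting geodesics of all steps have pairwise distinct images.
\end{cor}
\begin{proof}
Take the parabolic cylinders to be covers of $X$. The proof of Proposition \ref{prop:build} prescribes only the half-planes and lower bounds for $N$. So we can choose every band of step $n$ by Lemma \ref{lem:key}, applied to the whole disconnected surface at hand, which includes $B_n$. A geodesic created by one band stays the only closed lift of its image after the remaining bands of that step, by the same lemma applied to those bands.
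\end{proof}

\section{Proof of Theorem \ref{thm:any}}

\subsection{The two families}
Enumerate the closed geodesics of $X$. For a closed geodesic $c$, let $B(c)$ be the cylinder covering $X$ whose core maps to $c$ with degree one. Since $S$ is rich, this is a block. We apply Corollary \ref{cor:cover} with $L_n=0$.

For (i), let $B_n=B(c)$, where $c$ is the first closed geodesic with no closed lift in $Y_{n-1}$. It exists by Lemma \ref{lem:avoid}. By induction, every closed geodesic of $X$ has at most one closed lift in $Y_n$, this lift has degree one, and the first $n$ geodesics have such a lift. So the projection $Y\to X$ induces a length-preserving bijection on closed geodesics, and $\LL(Y)=\LL(X)$.

For (ii), let $B_n=B(c)$, where $c$ is the first closed geodesic with no \emph{simple} closed lift in $Y_{n-1}$. Again all closed lifts have degree one. A geodesic of $X$ acquires a simple lift from a block only if it had no simple lift, and from a connecting geodesic only if it has no other closed lift at that step. Hence it has exactly one simple closed lift in $Y$, and $\LL^s(Y)=\LL(X)$. In total it has at most two closed lifts, one connecting and one from a block. So $\LL(Y)$ is discrete if $\LL(X)$ is.\qed

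\subsection{The hypotheses are necessary}
Part (ii) below uses the relation between traces and mod $2$ homology which is familiar from the study of invariant trace fields \cite{mr}.

\begin{prop}\label{prop:sharp}\leavevmode
\begin{enumerate}[(i)]
\item There is a closed hyperbolic surface which is not isospectral to any surface with a cusp.
\item If $S$ is not rich, there is a cusped hyperbolic surface of finite area which is not isospectral to any hyperbolic structure on $S$.
\end{enumerate}
\end{prop}
\begin{proof}
The length spectrum of $Y=\Hyp/H$ determines the set of traces of the preimage of $H$ in $\SL_2(\R)$. None of these traces is zero.

(i) Let $X$ be a closed arithmetic surface derived from a quaternion algebra over a real quadratic field $F$. Its traces lie in $F$ and their Galois conjugates lie in $[-2,2]$ (see \cite{mr}). If $H$ contains a parabolic element $\pi$, and $\gamma\in H$ moves its fixed point, then the traces of the elements $\pi^n\gamma$ form, up to sign, a nonconstant arithmetic progression. If this progression lies in $F$, its Galois conjugate is unbounded. So $Y$ is not isospectral to $X$.

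(ii) Let $k$ be the field generated by the squares of the traces of $H$. Squaring the identity $\tr(gh^{-1})=\tr g\tr h-\tr(gh)$ shows that $\tr g\tr h\tr(gh)\in k$. Therefore $\gamma\mapsto\tr\gamma$ defines a homomorphism $\chi:H\to\R^\times/k^\times$, whose image depends only on $\LL(Y)$. It kills squares and parabolic elements. So, if $Y$ is homeomorphic to $S$, it factors through $H_1(\bar S;\Z/2\Z)$, where $\bar S$ is $S$ with its punctures filled in. This group is finite, so it suffices to find cusped surfaces of finite area for which the image of $\chi$ is arbitrarily large.

Let $n$ be a product of $j$ distinct primes congruent to $1$ modulo $5$. The extension of $\Gamma_0(n)$ by the Atkin--Lehner involutions is the non-uniform lattice consisting of the elements $d^{-1/2}M$, where
$$d\mid n,\qquad M=\begin{pmatrix}da&b\\ nc&de\end{pmatrix},\qquad a,b,c,e\in\Z,\qquad \det M=d.$$
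All divisors $d$ occur. Reducing $M$ modulo $5$ gives a homomorphism to $\PSL_2(\Z/5\Z)$, which is already onto on $\Gamma_0(n)$. So all divisors $d$ occur in its kernel $\Gamma$. An element of $\Gamma$ has trace $\pm\sqrt d\,(a+e)$, whose square is an integer congruent to $4$ modulo $5$. Hence $\Gamma$ is torsion-free, $k=\Q$, and the image of $\chi$ has $2^j$ elements.
\end{proof}

\section{Proof of Theorem \ref{thm:universal}}

We now need blocks that contain many closed geodesics. To make room for them, we let the multiplicities grow quickly.

\subsection{Prescribing multiplicities}
Let $X$ be a hyperbolic surface with a cusp and with discrete length spectrum, and let $h(\ell)$ be the multiplicity of $\ell$ in $\LL(X)$. A \emph{kind} of closed geodesic is specified by a length, and possibly by one of the conditions ``simple'' or ``non-simple''. Fix a sequence $\kappa_1,\kappa_2,\dots$ of mutually exclusive kinds, whose lengths $\ell_j$ run through all the values in $\LL(X)$. Fix also integers $m_{ij}\geq0$ for $i<j$, and define recursively
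$$\mu_j=h(\ell_j)+\sum_{i<j}\mu_im_{ij}.$$

\begin{lemma}\label{lem:fill}
Let $S$ be of infinite type. Suppose that for every $i$ there is a block $B(\kappa_i)$ for $S$, covering $X$, which has no closed geodesic of kind $\kappa_j$ for $j<i$, exactly one of kind $\kappa_i$, and at most $m_{ij}$ of kind $\kappa_j$ for $j>i$. Then $S$ carries a large family of covers of $X$ having exactly $\mu_j$ closed geodesics of kind $\kappa_j$, for every $j$. In each of them, $B(\kappa_j)$ is used at most $\mu_j$ times.
\end{lemma}
\begin{proof}
We apply Corollary \ref{cor:cover} with the following rule. Let $j(n)$ be the least $j$ such that $Y_{n-1}$ has fewer than $\mu_j$ closed geodesics of kind $\kappa_j$. Put $B_n=B(\kappa_{j(n)})$ and $L_n=\max_{i\leq j(n)}\ell_i$. The sequence $j(n)$ is nondecreasing. Step $n$ adds exactly one geodesic of kind $\kappa_{j(n)}$ and none of an earlier kind. So $B(\kappa_i)$ is used at most $\mu_i$ times.

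Suppose that $j$ is larger than the indices of all blocks used in $Y_{n-1}$. Then these blocks contain at most $\sum_{i<j}\mu_im_{ij}$ geodesics of kind $\kappa_j$. The connecting geodesics account for at most $h(\ell_j)$ more, since they map with degree one to distinct geodesics of $X$. So $Y_{n-1}$ has at most $\mu_j$ geodesics of kind $\kappa_j$. The inequality is strict if some geodesic of $X$ of length $\ell_j$ has no closed lift in $Y_{n-1}$. By Lemma \ref{lem:avoid} this happens for infinitely many $j$, so $j(n)$ is always defined.

Thus the number of geodesics of kind $\kappa_j$ is at most $\mu_j$ as long as $j(n)<j$. It grows by one at each step with $j(n)=j$, until it equals $\mu_j$, and it does not change afterwards. Since $j(n)\to\infty$, the lemma follows.
\end{proof}

\subsection{One spectrum on all infinite-type surfaces}
Let $X=\Hyp/\Gamma(2)$ be the thrice-punctured sphere. The group $\Gamma(2)$ is freely generated by
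$$P=\begin{pmatrix}1&2\\0&1\end{pmatrix}\qquad\text{and}\qquad Q=\begin{pmatrix}1&0\\-2&1\end{pmatrix},$$
and its traces are congruent to $2$ modulo $4$. For $j\geq1$ the element $P^{j+1}Q$ is primitive and has trace $-(4j+2)$. So the distinct lengths $\ell_1<\ell_2<\dots$ in $\LL(X)$ are those of trace $4j+2$, and every closed geodesic in a cover of $X$ has one of these lengths.

If $S$ is rich, let the $j$-th block be the cylinder $\Hyp/\langle P^{j+1}Q\rangle$. Otherwise, let it be $G_j=\Hyp/\langle P^{j+1},Q\rangle$, a sphere with two cusps and one funnel, whose core has boundary of length $\ell_j$.

This boundary is the only simple closed geodesic of $G_j$, and every other closed geodesic $c$ of $G_j$ is strictly longer. To see this, consider the complementary region of $c$ containing the funnel. It contains neither cusp, since $c$ is essential, so its boundary path is homotopic to the boundary of the core. This path has corners. It runs over each edge of $c$ at most once, because $c$ is a planar graph with all vertices of even degree. Hence $\ell_j$ is less than the length of $c$.

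For (i), let $\kappa_j$ be ``simple of length $\ell_j$'' and put $m_{ij}=0$. Then $\mu_j=h(\ell_j)$, and Lemma \ref{lem:fill} gives a large family with $\LL^s(Y)=\LL(X)$. Each $\LL(Y)$ is discrete: the connecting geodesics inject into the closed geodesics of $X$, each block is used finitely often, and the $j$-th block has no closed geodesic shorter than $\ell_j$.

For (ii), let $\kappa_j$ be ``of length $\ell_j$'' and let $m_{ij}$ be the number of closed geodesics of length $\ell_j$ in $G_i$. Lemma \ref{lem:fill} applies to both sorts of blocks. It gives a large family whose length spectrum contains each $\ell_j$ exactly $\mu_j$ times, and the numbers $\mu_j$ do not depend on $S$.

\subsection{Both spectra at once}
For large $\ell$, define $x$ by $x^2+2x=2\cosh(\ell/2)$. Let $W(\ell)$ be the flared sphere with three funnels whose core is a pair of pants with boundary traces $x$, $x$ and $2x$.

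\begin{lemma}\label{lem:pants}
For all large $\ell$, the simple closed geodesics of $W(\ell)$ are longer than $\ell/3$, exactly one non-simple closed geodesic has length $\ell$, and all other non-simple ones are longer than $\ell+1$.
\end{lemma}
\begin{proof}
The simple closed geodesics are the three boundary curves of the core, and the shortest has length $\lambda=\ell/2+o(1)$. Cut the core into two right-angled hexagons along the common perpendiculars of its boundary curves. A closed geodesic is cut into an even number of segments. Each segment joins two different perpendiculars and so has length at least $\lambda/2$.

The geodesics with two segments are the boundary curves, and those with four are the three figure-eight geodesics. By the trace identity used in Proposition \ref{prop:sharp}, the latter have traces $x^2+2x$, $2x^2+x$ and $2x^2+x$. So their lengths are $\ell$ and, twice, $\ell+2\log2+o(1)$. All remaining closed geodesics have length at least $3\lambda>\ell+1$.
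\end{proof}

We first construct the base surface $X$. Apply Proposition \ref{prop:build} to a rich surface with a puncture, with $B_n=W(\lambda_n)$ and $L_n=\lambda_n+n$. Here $\lambda_1$ is large enough for Lemma \ref{lem:pants} to hold from $\lambda_1$ on, and $\lambda_n$ is the least length greater than $\lambda_{n-1}$ of a non-simple closed geodesic of $Y_{n-1}$. Let $X$ be any of the resulting surfaces. It has a cusp.

Apart from $\lambda_n$ itself, step $n$ introduces only non-simple lengths greater than $\lambda_n+1$. If the increasing sequence $\lambda_n$ had a finite limit, the steps after some $n_0$ would therefore introduce no new non-simple length below this limit. All $\lambda_n$ would then belong to a bounded part of $\LL(Y_{n_0})$, which is finite. So $\lambda_n\to\infty$. It follows that the $\lambda_n$ are exactly the lengths of the non-simple closed geodesics of $X$. Moreover $\LL(X)$ is discrete, since all geodesics added at step $n$ are longer than $\lambda_n/3$.

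Now let $S$ be any rich surface. We use the following kinds and blocks:
\begin{itemize}
\item for each $n$, the kind ``non-simple of length $\lambda_n$'', with block $W(\lambda_n)$ and weight $\lambda_n$;
\item for each value $\ell$ in $\LL(X)$, the kind ``simple of length $\ell$'', with block $B(c)$ for a closed geodesic $c$ of $X$ of length $\ell$, and weight $3\ell$.
\end{itemize}
The block $W(\lambda_n)$ covers $X$ because its core embeds in $X$. List the kinds in order of nondecreasing weight, and let $m_{ij}$ be the number of geodesics of kind $\kappa_j$ in $B(\kappa_i)$. By Lemma \ref{lem:pants}, the hypotheses of Lemma \ref{lem:fill} hold.

In the resulting covers, every closed geodesic maps with degree one to a closed geodesic of $X$, and a non-simple one has non-simple image. So every closed geodesic is of one of our kinds. Both $\LL(Y)$ and $\LL^s(Y)$ are therefore determined by the numbers $\mu_j$, which are finite and do not depend on $S$. This proves (iii) and completes the proof of Theorem \ref{thm:universal}.\qed

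\end{document}
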